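# Optimal independence oracle algorithms for edge estimation in hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an $n$-vertex $k$-uniform hypergraph is hidden behind an independence oracle or a colourful independence oracle, and that a query on $x$ vertices costs $x^\alpha$. The cost of estimating the number of edges then measures the overhead of black-box reductions from approximate counting to decision. Dell, Lapinskas and Meeks (ICALP 2024) determined this cost up to polylogarithmic factors. In the colourful model they placed the overhead between $(\log n/\log\log n)^{k-\lfloor\alpha\rfloor-3}$ and $\log^{4(k-\lceil\alpha\rceil)+18}n$.

We determine the cost up to a constant factor, in both models, for every fixed $k$, $\alpha$ and accuracy. The colourful overhead is $\Theta(\log^{k-1}n)$ for $\alpha=0$, $\Theta(\log^{k-\lfloor\alpha\rfloor-2}n)$ for $0<\alpha<k-2$, $\Theta(\log\log n)$ for $\alpha=k-2>0$, and $\Theta(1)$ for $\alpha>k-2$. In particular, edge estimation in graphs takes $\Theta(\log n)$ bipartite independent set queries. We also reduce the dependence on the accuracy from $\varepsilon^{-2}$ to $\varepsilon^{-2(1-\alpha/k)}$, and show that this exponent is optimal. In the uncoloured model we remove all logarithmic factors from the upper bound, so that it matches the known lower bound.

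## 1 Introduction

An algorithm that decides whether a problem has a witness can often be used to count the witnesses approximately. This has been understood at the level of polynomial time since the work of Stockmeyer [Sto85]. In fine-grained complexity one also wants to know exactly how much time the reduction loses.

For problems such as $k$-Clique, $k$-SUM and $k$-Orthogonal Vectors, the witnesses are the edges of a $k$-uniform hypergraph. Running a decision algorithm on a sub-instance tests whether part of this hypergraph contains an edge [DL21, DLM22]. Small sub-instances are faster to solve, so Dell, Lapinskas and Meeks [DLM24] introduced a model in which the price of a test grows with its size. They proved upper and lower bounds for both uncoloured and colourful tests.

Their bounds differ by polylogarithmic factors. In the colourful case the overhead is itself at most polylogarithmic, so its order remained unknown, and it was open whether the loss can be avoided altogether. We close the gap in both cases. The answer requires a better colourful lower bound as well as new algorithms.

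### 1.1 Oracle results

Let $G$ be a $k$-uniform hypergraph on $[n]$ with $m$ edges. A number $X$ is an *$\varepsilon$-approximation* to $m$ if $|X-m|\le\varepsilon m$. A query involving $x$ vertices costs $x^\alpha$, so for $\alpha=0$ the cost is the number of queries. Throughout, $k\ge2$ and $\alpha\in[0,k]$ are fixed, implied constants may depend on them, and $\varepsilon,\delta\in(0,1/2]$.

#### 1.1.1 Our results for the uncoloured independence oracle

The *independence oracle* takes a set $S\subseteq[n]$ and reports whether $S$ contains an edge. Put
$$g=\max_{\ell\in[k]}\frac{(k-\ell)(\ell-\alpha)}{k}.$$
This is the quantity $g(k,\alpha)$ of [DLM24].

**Theorem 1 (Uncoloured oracle).** *There is a randomised algorithm that uses the independence oracle, returns an $\varepsilon$-approximation to $m$ with probability at least $1-\delta$, and has worst-case cost*
$$O\big(\log(1/\delta)\,\varepsilon^{-2}\,n^{\alpha+g}\big).$$
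*If $\alpha\ge1$, its running time satisfies the same bound. Any algorithm that returns a $(1/2)$-approximation with probability at least $2/3$ has worst-case expected cost $\Omega(n^{\alpha+g})$.*

The lower bound is due to [DLM24], and we include a short proof. The upper bound there is larger by a factor of $\log^5n$. For graphs, Theorem 1 says that constant-accuracy edge estimation takes $\Theta(\sqrt n)$ queries.

#### 1.1.2 Our results for the colourful independence oracle

The *colourful independence oracle* takes disjoint sets $S_1,\dots,S_k\subseteq[n]$ and reports whether some edge has one vertex in each. Define
$$
h(n)=h_{k,\alpha}(n)=\begin{cases}
\log^{k-1}n&\text{if }\alpha=0,\\
\log^{k-\lfloor\alpha\rfloor-2}n&\text{if }0<\alpha<k-2,\\
\log\log n&\text{if }\alpha=k-2>0,\\
1&\text{if }\alpha>k-2.
\end{cases}
$$

**Theorem 2 (Colourful oracle).**

1. *There is a randomised algorithm that uses the colourful independence oracle, returns an $\varepsilon$-approximation to $m$ with probability at least $1-\delta$, and has worst-case cost*
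$$O\big(\log(1/\delta)\,\varepsilon^{-2(1-\alpha/k)}\,h(n)\,n^\alpha\big).$$
*If $\alpha$ is an integer, the implied constant is $k^{O(k)}$. If $\alpha\ge1$, the running time satisfies the same bound.*
2. *Any algorithm that returns an $\varepsilon$-approximation with probability at least $2/3$ has worst-case expected cost*
$$\Omega\big(h(n)\,n^\alpha+\min\{\varepsilon^{-2(1-\alpha/k)}n^\alpha,\;n^k\}\big).$$

Thus the optimal cost is $\Theta(h(n)n^\alpha)$ for every fixed $\varepsilon$. For $\alpha>k-2$, the bounds match in $n$ and $\varepsilon$ simultaneously, since brute force costs $O(n^k)$. For $\alpha\le k-2$ we do not determine the joint dependence on $n$ and $\varepsilon$.

The upper bound transfers to other cost functions. Suppose that $c(x)=O((x/n)^{\alpha}c(n))$ for all $x\le n$. Then the same algorithm satisfies the cost bound in part 1 under $c$, with $c(n)$ in place of $n^\alpha$. This covers regularly varying cost functions of any index larger than $\alpha$. Similarly, if $k$ grows, the algorithm for $\lfloor\alpha\rfloor$ has overhead at most $k^{O(k)}\varepsilon^{-2}\log^{\max\{0,k-\lfloor\alpha\rfloor-1\}}n$, uniformly in $\alpha$.

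### 1.2 Reductions from approximate counting to decision

A *uniform witness problem* [DLM22] is one whose witnesses form a uniform hypergraph in which vertex subsets correspond to sub-instances. Answering queries with a decision algorithm gives the following.

**Corollary 3.** *Let $\alpha\ge1$, and consider a uniform witness problem with witnesses of size $k$. Suppose that the colourful decision problem on any $x$ of the $n$ vertices can be set up and solved deterministically in time $O(x^\alpha)$. Then the number of witnesses can be $\varepsilon$-approximated, with probability at least $2/3$, in time $O(\varepsilon^{-2(1-\alpha/k)}h(n)n^\alpha)$. If the hypothesis holds for the uncoloured decision problem instead, time $O(\varepsilon^{-2}n^{\alpha+g})$ suffices.*

For fixed $\varepsilon$, a generic reduction with *constant* overhead therefore exists exactly when $\alpha>k-2$ in the colourful model, and exactly when $\alpha\ge k-1$ in the uncoloured model.

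### 1.3 Discussion of related work

Beame, Har-Peled, Natarajan Ramamoorthy, Rashtchian and Sinha [BHRRS20] studied both oracles for graphs, where colourful queries are called bipartite independent set queries. For colourful queries in hypergraphs, the bound $O(\varepsilon^{-2}\log^{4k+7}n)$ of [DLM22] was improved to $O(\varepsilon^{-2}\log^{3k+5}n)$ by Bhattacharya, Bishnu, Ghosh and Mishra [BBGM24]. For graphs, Addanki, McGregor and Musco [AMM22] gave a non-adaptive algorithm using $\varepsilon^{-5}\log^5n$ queries, up to powers of $\log\log n$. Theorem 2 replaces these bounds by $O(\varepsilon^{-2}\log^{k-1}n)$, using adaptive queries.

The closest work is [DLM24]. It gives colourful overhead $\varepsilon^{-2}k^{O(k)}\log^{4(k-\lceil\alpha\rceil)+18}n$, and a lower bound of order $(\log n/\log\log n)^{k-\lfloor\alpha\rfloor-3}$ for fixed $k$. The recent paper of Chanda, Das, Ghosh and Mishra [CDGM26] lists the query bounds of [AMM22, BBGM24, DLM24] as the best known. That paper studies a stronger oracle which returns a random edge, and weaker oracles with fewer colours. Censor-Hillel, Even and Vassilevska Williams [CEV25] give output-sensitive reductions, with an overhead of $\log^{O(k^3)}n$.

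For uncoloured queries in graphs, Chen, Levi and Waingarten [CLW20] proved that the complexity is $\min\{\sqrt m,n/\sqrt m\}$ up to polylogarithmic factors. Our bounds are worst-case over $m$, so theirs are better for sufficiently sparse or dense graphs. We also make no attempt to optimise the dependence on $k$ in Theorem 1.

### 1.4 Proof techniques

#### 1.4.1 Colourful upper bound

As in [DLM22, BBGM24], we sample the $i$th vertex class at rate $2^{-j_i}$, where $j_1+\dots+j_k\approx\log m$. There are about $\log^{k-1}n$ such *shapes*. Merely asking whether some sample contains an edge leaves a polylogarithmic ambiguity in $m$, because the different shapes may or may not be seeing the same edges.

We remove the ambiguity with a monotone test, defined by recursion on the dimension. It searches the first class for a vertex whose degree is large relative to its sampling rate, as in precision sampling [AKO11]. A group of vertices is examined by testing the union of their links; unions of neighbourhoods are used in a related way in [AMM22]. Requiring two independent sub-tests to accept makes unproductive branches die out quickly. The test then supplies known sampling probabilities for a Horvitz–Thompson estimator [HT52].

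For $\alpha>0$ it is cheaper to list all edges in the sampled boxes and run the test on the list. As in [DLM24], we save cost by cutting boxes into smaller pieces. After this, a box is expensive only if it has at least $\lfloor\alpha\rfloor+1$ long sides, which leaves $k-\lfloor\alpha\rfloor-2$ degrees of freedom. To find the order of magnitude of $m$ without paying for a binary search, we adapt Chan's randomised optimisation technique [Cha99].

#### 1.4.2 Colourful lower bound

Following [DLM24], we plant a complete $k$-partite hypergraph of random shape in a random hypergraph. The difficulty is that a large adaptive query may be mostly covered by earlier empty queries. We observe that, by symmetry, such a query is unlikely to be the *first* one to meet the planted edges. This reduces the whole problem to an inequality about a single query.

#### 1.4.3 Uncoloured upper bound

The algorithm of [DLM24] draws many random induced subgraphs and enumerates their edges, paying logarithmic factors for each edge. We keep its variance calculation, but replace enumeration by a branching process of repeated subsampling. This is a form of multilevel splitting [KH51]. Empty branches are pruned, and the remaining costs form geometric series.

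**Organisation.** Section 2 sets out notation and two lemmas used in both models. Section 3 proves Theorem 1, and Section 4 proves Theorem 2.

## 2 Preliminaries

### 2.1 Notation and definitions

We write $\log$ for the base-2 logarithm and $x^+=\max\{x,0\}$. We set $h(t)=1$ for $t<4$. Queries that are too small to contain an edge are never made.

Let $t$ be a power of two. An *uncoloured instance of size $t$* is a set of at most $kt$ vertices, together with the edges inside it. A *colourful instance of size $t$* consists of disjoint sets $U_1,\dots,U_k$ of at most $t$ vertices each. We regard its edges as a set $H\subseteq U_1\times\dots\times U_k$, so that a query asks whether a *box* $Q_1\times\dots\times Q_k$ meets $H$.

We write $m(U)$ for the number of edges of an instance $U$. A *$K$-rough estimate* of $m$ is a number $\hat m$ with $m\le\hat m\le Km$.

Running times refer to the word-RAM model of [DLM24], and writing down a query takes time linear in its size. We analyse cost first and account for time at the ends of Sections 3.1 and 4.1.

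### 2.2 Collected standard results

We use the following facts without further comment.

* If an algorithm's output lies in a target interval with probability at least $2/3$, then the median of $O(\log(1/\eta))$ independent runs does so with probability at least $1-\eta$.
* Aborting an algorithm at a large constant multiple of a bound on its expected cost gives a worst-case bound. By Markov's inequality, this adds only a small constant to the failure probability. The same applies to running time.
* Under a product measure, an increasing event and a decreasing event are negatively correlated (Harris's inequality).

### 2.3 Finding a rough estimate

Our estimators will take a guess $M$ for the number of edges. When $\alpha>0$, a good guess can be found with only constant overhead.

**Lemma 4.** *Let $\alpha>0$, and let $D(t)/t^\alpha$ be non-decreasing. In either model, suppose there is an algorithm which, given an instance of size $t$ with $m$ edges and a number $M\ge1$, returns $X$ with*
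$$\mathbb EX=m,\qquad \operatorname{Var}X\le Am(m+M),$$
*at expected cost at most $(1+m/M)D(t)$, where $A\ge1$ is a constant. Then a $4$-rough estimate can be found with probability at least $9/10$ at worst-case cost $O(D(t))$. For $\alpha\ge1$ the implied constant is $Ak^{O(k)}$.*

*Proof.* We first build a procedure $\mathrm{Compare}(U,M)$, which should answer *small* if $m(U)\le M$ and *large* if $m(U)\ge2M$. Average $N=\lceil240A\rceil$ runs of the estimator, aborting if the cost would exceed $20ND(t)$. Answer *large* if we abort or if the average is at least $3M/2$, and *small* otherwise. By Markov's and Chebyshev's inequalities, the answer is wrong with probability at most $1/5$. Majority voting reduces this to any $\eta$.

Choose a power of two $r\ge2$ such that $R=(kr)^k$ satisfies $1+\ln R\le r^\alpha/2$. For $\alpha\ge1$ we can take $r=O(k\log k)$. The edges of an instance of size $t$ are covered by at most $R$ *children* of size $\max\{1,t/r\}$. In the colourful model, cut each class into $r$ blocks and take all products of blocks. In the uncoloured model, cut the vertex set into $kr$ blocks and take all unions of $k$ blocks.

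One query tells us whether $m=0$, so assume $m\ge1$. Initialise a global variable $M=1$, apply the following procedure to the input, and return $4M$.

> **Raise$(U)$.**
> 1. If $U$ has size $1$, return. Otherwise let $\mathcal L$ be the list of its children.
> 2. Delete from $\mathcal L$ every $U'$ for which $\mathrm{Compare}(U',4M)$ answers *small*. If $\mathcal L$ is still non-empty, remove a uniformly random $U'$ from it, call Raise$(U')$, and repeat this step.
> 3. While $\mathrm{Compare}(U,2M)$ answers *large*, double $M$.

At recursion depth $i$, we run each comparison with error probability $(2R)^{-i}/(100R^2)$.

Consider first the execution in which any wrong answer is corrected. The variable $M$ is doubled only when $m(U)>2M$, so $M\le m$ throughout. When Raise$(U)$ returns, $m(U)<4M$. Hence the output is $4$-rough.

After step 2 every child has fewer than $8M$ edges, so step 3 makes at most $\log R+3$ comparisons. Each call therefore makes at most $2R^2$ comparisons of its own. There are at most $R^i$ calls at depth $i$, so the probability that any answer needs correcting is at most $1/25$.

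Once Raise$(U')$ has returned, the next pass of step 2 deletes every child with at most $m(U')$ edges. Since $U'$ was chosen uniformly, induction on $|\mathcal L|$ bounds the expected number of calls made in step 2 by the harmonic number $\sum_{j\le R}1/j\le r^\alpha/2$. The expected total cost is thus at most
$$O(AR^2\log R)\sum_{i\ge0}(i+1)\Big(\frac{r^\alpha}{2}\Big)^i r^{-\alpha i}D(t)=O(AR^2\log R)\,D(t).$$
Abort at twenty times this bound. ∎

### 2.4 Detecting a planted set of edges

In the next lemma, $\mathcal U$ is a finite set of potential edges. A query is a non-empty set $Q\subseteq\mathcal U$ from some permitted family, and its answer says whether $Q$ contains an edge.

**Lemma 5.** *Let $B\subseteq\mathcal U$ be a random set of fixed size $b\ge1$, and put $p=b/(100|\mathcal U|)$. Suppose that every permitted query $Q$ satisfies the following two conditions.*

1. *The law of $B$ is invariant under a group of permutations of $\mathcal U$ that preserves $Q$ and is transitive on it.*
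2. $\psi(Q):=\mathbb P(B\cap Q\ne\emptyset)\,\min\{1,1/(p|Q|)\}\le \operatorname{cost}(Q)/C$.

*Then any algorithm that $(1/2)$-approximates the number of edges with probability at least $2/3$ has worst-case expected cost at least $C/4$.*

*Proof.* Let $H$ contain each element of $\mathcal U$ independently with probability $p$, independently of $B$. Run the algorithm on $H$ and on $H\cup B$ with the same random bits. With probability at least $24/25$ we have $|H|\le b/4$, and then no number is a $(1/2)$-approximation to both edge counts. So the two runs differ with probability at least $1-2/3-1/25>1/4$.

Let $Q_1,Q_2,\dots$ be the queries made on $H$. Let $F_i$ be the part of $Q_i$ not covered by earlier queries that were found to be empty. If the runs first differ at query $i$, then
$$H\cap F_i=\emptyset\qquad\text{and}\qquad\emptyset\ne B\cap Q_i\subseteq F_i .$$
Condition on the random bits and on the first $i-1$ answers on $H$. This fixes $Q_i$ and $F_i$, and the two displayed events are then independent.

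The conditioning forbids edges in the earlier empty queries, and imposes an increasing event on the rest of $\mathcal U$. By Harris's inequality, the first event has probability at most $e^{-p|F_i|}$.

For the second event, suppose $B\cap Q_i$ is non-empty and pick a uniformly random element of it. By condition 1 this element is uniform on $Q_i$. The second event therefore has probability at most $\mathbb P(B\cap Q_i\ne\emptyset)\,|F_i|/|Q_i|$.

Since $|F_i|e^{-p|F_i|}\le\min\{|Q_i|,1/p\}$, the product of these bounds is at most $\psi(Q_i)$. Summing over $i$ gives
$$\tfrac14\le\mathbb E\sum_i\psi(Q_i)\le\frac1C\,\mathbb E\sum_i\operatorname{cost}(Q_i).\qquad∎$$

## 3 Independence oracle with cost

### 3.1 Oracle algorithm for edge estimation

In this subsection $n=2^L$ is an upper bound on the number of vertices.

**Lemma 6.** *Let $M=2^{ki_0}$ for an integer $0\le i_0\le L$. Put $c_\ell=\min\{1,n^{k-\ell}/M\}$ and*
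$$W(M)=n^\alpha\sum_{\ell=1}^k c_\ell M^{(\ell-\alpha)/k}+\mathbf 1[\alpha=0]\,n^{1/4}.$$
*There is an algorithm that returns $X\ge0$ with $\mathbb EX=m$ and $\operatorname{Var}X=O(m(m+M))$, at expected cost $O((1+m/M)W(M))$. Moreover, $W(M)=O(n^{\alpha+g})$.*

*Proof.* Let $\gamma=\min\{\alpha,1\}/2$ if $\alpha>0$, and $\gamma=1/4$ if $\alpha=0$. For $i_0\le i\le L$, let $N_i$ be the least power of two with
$$N_i\ge2^{\gamma(i-i_0)}\sum_{\ell=1}^k c_\ell2^{\ell i}.$$
The right side is at least $1$, and $N_{i+1}/N_i$ is an integer between $1$ and $2^{k+2}$.

We define a random forest whose nodes are vertex sets. It has $N_{i_0}$ roots, placed at level $i_0$, each of which contains each vertex independently with probability $2^{-i_0}$. A node at level $i<L$ has $N_{i+1}/N_i$ children, each of which keeps each of its vertices independently with probability $1/2$. Let
$$X_i=\frac{2^{ki}}{N_i}\sum_{U\text{ at level }i}m(U).$$
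The algorithm returns $X=X_L$. To compute it, we query the roots, and then the children of every node found to contain an edge. At level $L$ we count the edges of each such node by querying all its $k$-subsets.

*Variance.* With $X_{i_0-1}=m$, the sequence $(X_i)$ is a martingale. Given the previous level, the nodes at level $i$ are independent, and disjoint edges enter a node independently. Hence, summing over ordered pairs of edges,
$$\mathbb E(X_i-X_{i-1})^2\le\frac{2^{2ki}}{N_i}\sum_{e\cap f\ne\emptyset}2^{-i|e\cup f|}=\frac1{N_i}\sum_{e\cap f\ne\emptyset}2^{i|e\cap f|}.$$
The number of pairs with $|e\cap f|=\ell$ is at most $2^km\min\{m,n^{k-\ell}\}\le2^km(m+M)c_\ell$. So the right side is at most $2^km(m+M)2^{-\gamma(i-i_0)}$. Summing over $i$ gives the variance bound.

*Cost.* A root has expected cost $O((n2^{-i_0})^\alpha)$. A node at level $i>i_0$ is queried only if its parent contains an edge. A given edge lies in the parent with probability $2^{-k(i-1)}$. Given that it does, the node's size is stochastically at most $k+\mathrm{Bin}(n,2^{-i})$. Since $n2^{-i}\ge1$, the node has expected cost $O(m2^{-ki}(n2^{-i})^\alpha)$. By the same argument, the exhaustive search costs $O(m2^{-kL})$ in expectation per node at level $L$.

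Writing $i=i_0+u$, the total expected cost is $O(1+m/M)$ times
$$\sum_{i=i_0}^LN_i2^{-k(i-i_0)}(n2^{-i})^\alpha\le2n^\alpha\sum_{\ell=1}^kc_\ell M^{(\ell-\alpha)/k}\sum_{u=0}^{L-i_0}2^{(\gamma+\ell-k-\alpha)u}.$$
The inner sum is $O(1)$ unless $\ell=k$ and $\alpha=0$. In that case it is $O(n^{1/4})$ and its coefficient $c_kM$ equals $1$. This proves the cost bound.

Finally, $c_\ell M^{(\ell-\alpha)/k}\le1$ if $\ell\le\alpha$. If $\ell>\alpha$, then $c_\ell\le(n^{k-\ell}/M)^{(\ell-\alpha)/k}$, so $c_\ell M^{(\ell-\alpha)/k}\le n^g$. As $g\ge1/2$ when $\alpha=0$, we obtain $W(M)=O(n^{\alpha+g})$. ∎

For arbitrary $M\ge1$, we run Lemma 6 with the largest permitted value not exceeding $M$. Since $m\le n^k$, the variance is still $O(m(m+M))$ and the expected cost is $O((1+m/M)n^{\alpha+g})$.

*Proof of the upper bound in Theorem 1.* We may assume $m\ge1$. It suffices to find $M=\Theta(m)$ with probability at least $9/10$ at cost $O(n^{\alpha+g})$. We can then average $O(\varepsilon^{-2})$ runs of Lemma 6, apply Chebyshev's inequality, abort at the appropriate budget and take a median.

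For $\alpha>0$, Lemma 4 finds such an $M$. For $\alpha=0$, try $M=n^k,n^k/2^k,\dots,1$ in turn. For each value, average a large constant number of runs of Lemma 6. Stop when the average is at least $M$, or when $M=1$.

By Markov's inequality, we stop at some $M\ge100m$ with probability at most $\sum_{M\ge100m}m/M\le1/50$. Let $M^*$ be the largest value in the sequence that is at most $\max\{1,m/2\}$, so that $m/M^*\le2^{k+1}$. By Chebyshev's inequality, we continue past $M^*$ with probability at most $1/50$.

The rounds with $M\ge M^*$ have total expected cost $O(\sum_MW(M))$. For $\ell<k$, the terms $c_\ell M^{\ell/k}$ decay geometrically on both sides of $M=n^{k-\ell}$, so they sum to $O(n^g)$. The remaining terms sum to $O(n^{1/4}\log n)=O(n^g)$. Abort at a large constant multiple of $n^g$.

*Running time for $\alpha\ge1$.* A child is generated in time linear in its parent's size, which is covered by the cost calculation in Lemma 6. A root can be generated in expected time $O(i_0+n2^{-i_0})$ [DLM24, Section 2.3]. The term $i_0$ matters only if $n2^{-i_0}<\log n$, and then $N_{i_0}\le2\sum_\ell(n2^{-i_0})^{k-\ell}$ is polylogarithmic. The bookkeeping in a call of Raise is linear in the size of its instance. So every cost bound above also bounds the time. ∎

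### 3.2 Lower bounds on oracle algorithms for edge estimation

*Proof of the lower bound in Theorem 1.* Choose $\ell\ge\alpha$ attaining the maximum in the definition of $g$. If $g=0$, take $\ell=k$. We apply Lemma 5, where $\mathcal U$ consists of all $k$-subsets of $[n]$, and $B$ consists of those containing a uniformly random $\ell$-set. Then $p=\Theta(n^{-\ell})$.

A query on a set $S$ of $x\ge k$ vertices corresponds to a set $Q$ of size $\Theta(x^k)$. The permutations of $S$ give condition 1. Moreover,
$$\psi(Q)=O\big((x/n)^\ell\min\{1,n^\ell/x^k\}\big)=O\big((x/n)^\ell(n^\ell/x^k)^{(\ell-\alpha)/k}\big)=O\big(x^\alpha/n^{\alpha+g}\big).$$
The result follows from Lemma 5. ∎

## 4 Colourful independence oracle with cost

### 4.1 Oracle algorithm for edge estimation

Write $D(t)=t^\alpha h(t)$. Throughout Section 4.1, all constants in the cost, variance and approximation bounds are $k^{O(k)}$ when $\alpha$ is an integer. Our first goal is the following result, which we prove in Sections 4.1.1–4.1.3.

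**Proposition 7.** *There are a constant $A$ and an algorithm $\mathrm{Est}$ with the following behaviour. Given a colourful instance of size $t$ with $m$ edges and a number $M>0$, it returns $X$ with $\mathbb EX=m$ and $\operatorname{Var}X\le AmM$, at expected cost $O((1+m/M)D(t))$.*

#### 4.1.1 A monotone threshold test

Let $H\subseteq W_1\times\dots\times W_d$ be a set that we can access by box queries. For $d\ge2$ and $S\subseteq W_1$, let
$$H_S=\{y\in W_2\times\dots\times W_d:(v,y)\in H\text{ for some }v\in S\}.$$
A box query to $H_S$ is a single box query to $H$. Write $H_v=H_{\{v\}}$ and $m_v=|H_v|$, and note that $|H_S|\le\sum_{v\in S}m_v$.

Fix a base $\beta\ge2$ and an integer $J\ge1$. A *chain* on a set $W$ is a random sequence $W=Z_0\supseteq Z_1\supseteq\cdots$ in which each element of $Z_j$ is kept in $Z_{j+1}$ independently with probability $1/\beta$.

A *$1$-seed* is a chain on $W_1$. For $d\ge2$, a *$d$-seed* consists of the following independent objects:

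* a chain $(Z_j)$ on $W_1$;
* a uniformly random *address* in $\{0,1\}^{J-1}$ for each $v\in W_1$;
* two $(d-1)$-seeds on $W_2,\dots,W_d$.

Given a seed and an integer $0\le s<J$, we define a test $T_{d,s}$. The test $T_{1,s}$ accepts $H$ if $H\cap Z_s\ne\emptyset$. For $d\ge2$, a *node* is a pair $(j,x)$, where $0\le j\le s$ and $x$ is a binary string no longer than an address. The nodes form $s+1$ binary trees under the prefix order. Put
$$S(j,x)=\{v\in Z_j:\text{the address of }v\text{ begins with }x\}.$$
The node $(j,x)$ *fires* if $T_{d-1,s-j}$ accepts $H_{S(j,x)}$ under both of the $(d-1)$-seeds. The test $T_{d,s}$ accepts $H$ if at least $J$ nodes fire. Note that all nodes use the same two sub-seeds.

The next lemma bounds the number of firing nodes. It allows slightly more general addresses, for later use.

**Lemma 8.** *Let $d\ge2$, and suppose that $T_{d-1,s'}$ accepts any $H'$ with probability at most $C|H'|\beta^{-s'}$, for every $s'\le s$. Suppose the addresses have length $q$, are independent of the rest of the seed, and are individually uniform. Suppose also that any two of them both begin with a given $x$ with probability at most $4^{-|x|}$. Then the expected number of firing nodes is at most $4C|H|\beta^{-s}(s+q+2)$.*

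*Proof.* Put $\mu=C|H|\beta^{-s}$ and $y_{v,j}=Cm_v\beta^{j-s}$. For $m_v>0$, the numbers $y_{v,j}$ form a geometric sequence of ratio $\beta\ge 2$, so
$$\sum_{j}\beta^{-j}\min\{1,y_{v,j}\}^2=y_{v,0}\sum_j\min\{y_{v,j},1/y_{v,j}\}\le4Cm_v\beta^{-s}.\tag{1}$$

Condition on the chain and the addresses. The two sub-seeds are independent, so $(j,x)$ fires with probability at most $Y^2$, where $Y=\sum_{v\in S(j,x)}\min\{1,y_{v,j}\}$. If $|x|=i$, then a vertex lies in $S(j,x)$ with probability $\beta^{-j}2^{-i}$. Two distinct vertices both do so with probability at most the square of this. Therefore
$$\mathbb EY^2\le\mu^24^{-i}+2^{-i}\beta^{-j}\sum_v\min\{1,y_{v,j}\}^2 .$$
So the expected number of firing nodes at depth $i$ of tree $j$ is at most
$$\min\{2^i,\mu^22^{-i}\}+\beta^{-j}\sum_v\min\{1,y_{v,j}\}^2 .$$
For each $j$, the first term sums over $i$ to at most $4\mu$. For each $i$, the second term sums over $j$ to at most $4\mu$, by (1). There are $s+1$ values of $j$ and $q+1$ values of $i$. ∎

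Given a chain $(Z_{i,j})_{j\ge0}$ on each $W_i$, their *$s$-cross* is
$$\bigcup_{j_1+\dots+j_d=s}Z_{1,j_1}\times\dots\times Z_{d,j_d}.$$
Following one of the two sub-seeds at each step of a $d$-seed picks out one chain per coordinate, and these chains are independent. A $d$-seed thus has $2^{d-1}$ associated $s$-crosses.

**Lemma 9.** *The test has the following properties.*

1. *For every seed, acceptance is monotone in $H$. The empty set is always rejected, and $T_{d,0}$ accepts every non-empty set.*
2. *$T_{d,s}$ accepts $H$ with probability at most $8^{d-1}|H|\beta^{-s}$.*
3. *$T_{d,s}$ rejects $H$ with probability at most $2^d\exp\big(-\beta^{-1}(|H|\beta^{-s})^{1/d}\big)$.*
4. *$T_{d,s}$ can be evaluated with at most $(6J)^{d-1}$ box queries, each lying inside an $s$-cross of the seed.*

*Proof.* We use induction on $d$; the case $d=1$ is immediate. Let $d\ge2$.

*Part 1.* Monotonicity and rejection of the empty set are inherited from the sub-tests. It follows that the parent of a firing node also fires. It also follows that:

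$(\ast)$ If $v\in Z_j$ and both copies of $T_{d-1,s-j}$ accept $H_v$, then $T_{d,s}$ accepts $H$.

Indeed, all $J$ nodes of tree $j$ along the address of $v$ then fire. Taking $j=s=0$ completes part 1.

*Part 2.* By Lemma 8 with $q=J-1$ and $C=8^{d-2}$, the expected number of firing nodes is at most $8^{d-1}J|H|\beta^{-s}$. Apply Markov's inequality.

*Part 3.* We show that for every $z>0$, if $|H|\ge(\beta z)^d\beta^s$ then the rejection probability is at most $(2^d-1)e^{-z}$. This is clear for $d=1$.

Put $K=(\beta z)^{d-1}$. For each $v$ with $m_v>0$, let $i_v$ be the least $j\in\{0,\dots,s\}$ with $m_v\ge K\beta^{s-j}$, or $i_v=s$ if there is none. If some $i_v=0$, then $v\in Z_{i_v}$ with certainty. Otherwise $m_v<K\beta^{s-i_v+1}$ for all these $v$, and so
$$\sum_v\beta^{-i_v}\ge\frac{|H|}{K\beta^{s+1}}\ge z.$$
In either case, with probability at least $1-e^{-z}$ there is such a $v$ with $v\in Z_{i_v}$. Choose one, using only the chain on $W_1$.

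If $i_v=s$, both sub-tests accept $H_v$ by part 1. If $i_v<s$, each of them rejects with probability at most $(2^{d-1}-1)e^{-z}$ by induction. The claim follows from $(\ast)$ and a union bound.

*Part 4.* Explore the trees from their roots, visiting only the children of firing nodes. Stop when $J$ firing nodes have been found or nothing is left to visit. This evaluates at most $3J$ nodes, each by two sub-tests. The location of the queries follows by induction, since $S(j,x)\subseteq Z_j$. ∎

#### 4.1.2 Listing the edges in a cross

**Lemma 10.** *Let $\alpha>0$. Take a colourful instance $H$ of size $t=2^L$ with $m$ edges, independent base-2 chains on its classes, and an integer $0\le s\le kL$. The edges in the $s$-cross can be listed at expected cost $O((1+m2^{-s})D(t))$.*

*Proof.* We may assume $\alpha<k-1$. For larger $\alpha$, use the algorithm for exponent $k-3/2$; its queries have size at most $kt$, and $h=1$ for both exponents. Put $a=\lfloor\alpha\rfloor\le k-2$ and $\lambda=m2^{-s}$.

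*Listing one box.* Let $Q$ be a box and let $\tau$ be a power of two. Cut $Q$ into sub-boxes with sides of size at most $\tau$, and query them all. Whenever a sub-box contains an edge and is not a single tuple, halve all its sides and query the resulting boxes recursively. Each edge causes at most $2^k$ queries at each later level, and the costs of these queries decrease geometrically. So we list $H\cap Q$ at cost
$$O\Big(\tau^\alpha\prod_i\lceil|Q_i|/\tau\rceil+\tau^\alpha|H\cap Q|\Big).\tag{2}$$
The second term is absent if $\tau=1$.

*Rounding the shapes.* At the expense of a factor $k!$, we need only handle the vectors $j$ with sum $s$ and $j_1\le\dots\le j_k$. Put $\rho=\lceil2k/\min\{1,\alpha\}\rceil$, and let $w$ be the largest power of two not exceeding $\max\{1,j_{a+1}/\rho\}$. Define
$$j_i'=w\lfloor j_i/w\rfloor\ \ (i>a),\qquad \ell=j'_{a+1},\qquad j_i'=\min\{j_i,\ell\}\ \ (i\le a).$$
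Then $0\le j_i-j_i'\le w-1$ for every $i$. Also $\ell<2\rho w$, and $\ell\ge\rho w$ whenever $w>1$. Consequently
$$w-1\le\ell\qquad\text{and}\qquad s-\sum_ij_i'\le k(w-1)\le\alpha\ell/2.\tag{3}$$
The box $Q(j')=\prod_iZ_{i,j_i'}$ contains the box belonging to $j$. It therefore suffices to list $Q(j')$ once for each rounded vector $j'$.

*The cost of one rounded box.* Write $\sigma=j_1'+\dots+j_a'$. If $\ell\le L$, apply (2) with $\tau=t2^{-\ell}$. The sides are independent, and $j_i'\ge\ell$ for $i>a$. So the expected number of sub-boxes is at most
$$\prod_i(1+2^{\ell-j_i'})\le2^k2^{a\ell-\sigma}.$$
By (3), the expected number of edges in $Q(j')$ is at most $\lambda2^{\alpha\ell/2}$. The expected cost is therefore
$$O\big(t^\alpha(2^{-(\alpha-a)\ell-\sigma}+\lambda2^{-\alpha\ell/2})\big).\tag{4}$$
If $\ell>L$, take $\tau=1$. Then
$$\mathbb E|Q(j')|\le t^a2^{-\sigma}2^{(L-\ell)(k-a)}\le t^\alpha2^{-(\alpha-a)\ell-\sigma},$$
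so (4) holds again.

*Summing.* Fix $w$. There are at most $2\rho$ choices for $\ell$, and at most $(s/w+1)^{k-a-2}$ choices for $j'_{a+2},\dots,j'_{k-1}$. Once all other entries are fixed, (3) leaves at most $k$ choices for $j_k'$.

Now sum (4) over $j_1',\dots,j_a'\in\{0,\dots,\ell\}$. Since $(\ell+1)2^{-\ell/2}\le2$, the result is $O(t^\alpha(1+\lambda)2^{-(\alpha-a)\ell/2})$. Using $\ell\ge w-1$, the total expected cost is
$$O\Big(t^\alpha(1+\lambda)\sum_w2^{-(\alpha-a)(w-1)/2}\,(s/w+1)^{k-a-2}\Big),$$
where $w$ ranges over the powers of two up to $\max\{1,s\}$.

If $a<k-2$, the sum is $O((s+1)^{k-a-2})$. If $a=k-2=\alpha$, it is $O(\log(s+2))$. If $a=k-2<\alpha$, it is $O(1)$. In every case it is $O(h(t))$. ∎

#### 4.1.3 An unbiased estimator

Let $H$ be a colourful instance of size $t=2^L$ with $m$ edges, and let $0\le s\le kL$. Set $\beta=2$ and $J=kL+1$. Independently draw a chain $(Z_j)$ on $U_1$ and two $(k-1)$-seeds on the other classes.

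For each $v\in U_1$ with $m_v>0$, let $j_v$ be the least $j\in\{0,\dots,s\}$ such that $T_{k-1,s-j}$ accepts $H_v$ under both seeds. Such a $j$ exists by Lemma 9(1). We call $v$ *selected* if $v\in Z_{j_v}$. Given the two seeds, vertices are selected independently, and $v$ is selected with probability exactly $2^{-j_v}$.

**Lemma 11.** *There is a constant $A_0=k^{O(k)}$ such that every $v$ with $m_v>0$ satisfies*
$$\mathbb E\,2^{-j_v}\le8^km_v2^{-s}\qquad\text{and}\qquad\mathbb E(2^{j_v}-1)\le A_02^s/m_v .$$
*All selected vertices $v$, together with their values $j_v$, can be found at expected cost $O((1+m2^{-s})D(t))$.*

*Proof.* By Lemma 9(2), $\mathbb P(j_v=j)\le\min\{1,8^{k-2}m_v2^{j-s}\}^2$. The first inequality now follows from (1).

For the second, put $x_j=m_v2^{j-s}$. By Lemma 9(3),
$$\mathbb E(2^{j_v}-1)=\sum_{j=0}^{s-1}2^j\,\mathbb P(j_v>j)\le\frac{2^s}{m_v}\cdot2^k\sum_jx_j\exp\big(-\tfrac12x_j^{1/(k-1)}\big).$$
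The $x_j$ form a geometric sequence of ratio $2$. The terms with $x_j\le1$ sum to at most $2$, and each other term is at most $k^{O(k)}/x_j$. So the sum is $k^{O(k)}$.

Call a pair $(j,v)$ *good* if $v\in Z_j$ and both copies of $T_{k-1,s-j}$ accept $H_v$. A vertex is selected exactly when it occurs in a good pair. Since the chain is decreasing, $j_v$ is then the least $j$ for which $(j,v)$ is good. It remains to find all good pairs.

Suppose $\alpha=0$. Assign addresses by a uniformly random injection $U_1\to\{0,1\}^L$, and define nodes as before. The good pairs correspond exactly to the firing leaves. By monotonicity, we find them all by exploring the children of all firing nodes. The addresses satisfy the hypothesis of Lemma 8, so we evaluate $O((1+m2^{-s})J)$ nodes in expectation. Each evaluation takes at most $2(6J)^{k-2}$ queries, and $J^{k-1}=O(D(t))$.

Suppose $\alpha>0$. By Lemma 9(4), every query needed to decide whether a pair is good lies inside one of $2^{k-1}$ $s$-crosses. Each of these is formed from the chain on $U_1$ and independent chains on the other classes. List their edges using Lemma 10. The good pairs can then be computed with no further oracle calls. ∎

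*Proof of Proposition 7.* We define a recursive procedure $\mathrm{Est}_i(H,s)$ for $1\le i\le k+1$. When it is called, the first $i-1$ classes of $H$ are singletons.

> **$\mathrm{Est}_i(H,s)$.**
> 1. If $i=k+1$, return $1$.
> 2. Apply Lemma 11 with $U_i$ in the role of the first class.
> 3. For each selected $v$, let $X_v$ be the output of $\mathrm{Est}_{i+1}$, with parameter $s-j_v$, on the instance in which $U_i$ is replaced by $\{v\}$. Use fresh randomness for each call.
> 4. Return $\sum_{v\text{ selected}}2^{j_v}X_v$.

Selected vertices lie in edges, so a call with $i=k+1$ receives exactly one edge.

We claim that on an instance with $m$ edges the output has mean $m$ and variance at most $A_im2^s$, where $A_i=(k+1-i)A_0$. We use downward induction on $i$. Given the two seeds, the summands are independent and the conditional mean is $\sum_vm_v=m$. The conditional variance is
$$\sum_{v:m_v>0}\big(2^{j_v}\operatorname{Var}X_v+(2^{j_v}-1)m_v^2\big)\le A_{i+1}m2^s+\sum_{v:m_v>0}(2^{j_v}-1)m_v^2 .$$
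As the conditional mean is constant, taking expectations and applying Lemma 11 proves the claim.

Choose $D'=O(D(t))$ such that step 2 has expected cost at most $D'(1+m2^{-s})$. We claim that the total expected cost is at most $D'(1+b_im2^{-s})$, where $b_i=(k+1-i)(1+8^k)$. By induction and Lemma 11, the recursive calls have expected cost at most
$$\sum_{v:m_v>0}\mathbb E\big[2^{-j_v}D'(1+b_{i+1}m_v2^{j_v-s})\big]\le D'(8^k+b_{i+1})m2^{-s}.$$
Adding the cost of step 2 proves this claim too.

Finally, $\mathrm{Est}$ runs $\mathrm{Est}_1(H,s)$ with $s=\min\{\lfloor\log M\rfloor^+,kL\}$. Since $m\le2^{kL}$, we have $m2^{-s}\le1+2m/M$, which gives the cost bound. If $M\ge1$, then $2^s\le M$, which gives the variance bound. If $M<1$, then $s=0$, every non-isolated vertex is selected, and the output is exactly $m$. ∎

#### 4.1.4 Rough estimates

**Lemma 12.** *There is a constant $K_0$ such that a $K_0$-rough estimate for a colourful instance of size $t=2^L$ can be found with probability at least $9/10$ at worst-case cost $O(D(t))$.*

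*Proof.* For $\alpha>0$, this follows from Lemma 4 and Proposition 7. So let $\alpha=0$, and assume $m\ge1$ and $L\ge1$. Put $\kappa=\lceil2k\log(k+2)\rceil$.

For a power of two $w<kL$, consider the test $T_{k,s}$ with $\beta=2^w$ and $J=\lfloor kL/w\rfloor+1$. It uses at most $(12kL/w)^{k-1}$ queries. By Lemma 9, it accepts with probability at most $1/4$ if $\log m\le w(s-\kappa)$. It accepts with probability at least $3/4$ if $\log m\ge w(s+\kappa)$.

For decreasing powers of two $w$, we compute integers $s_w$ such that
$$|s_w-(\log m)/w|\le\kappa+1.\tag{5}$$
For the least power of two $w\ge kL$, take $s_w=0$. Given $s_{2w}$, test every integer $s\in[0,kL/w]$ with $|s-2s_{2w}|\le3\kappa+3$. Use a majority of $O(\log(\kappa w))$ runs for each $s$, so that the whole round errs with probability at most $1/(20w)$. Let $s_w$ be the largest accepted value, or $0$ if there is none.

Suppose no error occurs. Then $s_w\le(\log m)/w+\kappa$. If $s^*=\lfloor(\log m)/w-\kappa\rfloor$ is non-negative, then it is among the tested values, by (5) for $2w$, and it is accepted. So $s_w\ge s^*$ in all cases, and (5) holds for $w$.

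The total error probability is at most $1/10$. Since $k\ge2$, the total number of queries is
$$\sum_wO(\kappa\log(\kappa w))\,(12kL/w)^{k-1}=O(L^{k-1}).$$
We return $2^{s_1+\kappa+1}$, which is $4^{\kappa+1}$-rough. ∎

#### 4.1.5 From colourful instances to general hypergraphs

*Proof of Theorem 2(1).* If $\varepsilon^{-2}\ge n^k$, query all $k$-subsets. Otherwise let $r=\lceil\varepsilon^{-2/k}\rceil\le n$, and partition $[n]$ into $r$ blocks of size at most $\lceil n/r\rceil$. Let $t\le4n/r$ be a power of two that bounds the block sizes.

The *type* of an edge is the multiset of blocks containing its vertices. Let $m_c$ be the number of edges of type $c$. There are at most $r^k\le2^k\varepsilon^{-2}$ types. A type is *proper* if its $k$ blocks are distinct, in which case its edges form a colourful instance of size $t$. At most $kr^{k-1}$ types are improper.

We handle improper types by colour-coding. To *colour* a type $c$, split each block of multiplicity $\mu$ in $c$ uniformly at random into $\mu$ classes. This gives a colourful instance of size $t$, all of whose edges have type $c$. Each edge of type $c$ survives with probability $q_c=\prod\mu!/\mu^\mu\ge e^{-k}$.

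*Rough estimates for a type.* The number $Z$ of surviving edges lies in $[0,m_c]$ and has mean $q_cm_c$. Hence $\mathbb P(Z\ge q_cm_c/2)\ge q_c/2$. Take $\lceil6e^k\rceil$ colourings, apply Lemma 12 to each with failure probability $e^{-k}/200$, and multiply the largest result by $2e^k$. With probability at least $9/10$, this is a $K$-rough estimate of $m_c$, where $K=2e^kK_0$. Taking medians, we achieve failure probability $\eta$ at cost $O(D(t)\log(1/\eta))$.

Applying the same procedure to the partition with a single block gives a $K$-rough estimate of $m$ at cost $O(D(n))$.

*The algorithm.*

1. Find a $K$-rough estimate $\hat m$ of $m$, with failure probability $1/100$. If $\hat m=0$, return $0$. Otherwise put $M=\varepsilon^2\hat m/(100K(1+A)e^k)$.
2. For every improper type $c$, find a $K$-rough estimate $\hat m_c$, with failure probability $1/(100kr^{k-1})$. Put $N_c=\lceil\hat m_c/M\rceil$.
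3. For every proper type $c$, let $Y_c$ be the output of $\mathrm{Est}$ with parameter $M$.
4. For every improper type $c$, take $N_c$ independent colourings and run $\mathrm{Est}$ on each with parameter $N_cM$. Let $Y_c$ be the average output divided by $q_c$, or $0$ if $N_c=0$.
5. Return $\sum_cY_c$.

Condition on all the rough estimates being correct. The $Y_c$ are then independent and unbiased. For proper $c$ we have $\operatorname{Var}Y_c\le Am_cM$. For improper $c$ we have $m_c\le N_cM$, so a single run in step 4 has second moment at most
$$\mathbb EZ^2+AN_cM\,\mathbb EZ\le(1+A)q_cm_cN_cM .$$
Hence $\operatorname{Var}Y_c\le(1+A)e^km_cM$. The total variance is at most $(1+A)e^kmM\le\varepsilon^2m^2/100$. By Chebyshev's inequality, the output is an $\varepsilon$-approximation with conditional probability at least $99/100$.

Step 2 costs $O(r^{k-1}\log(2r)D(t))=O(r^kD(t))$. Steps 3 and 4 have expected cost $O(\sum_c(1+m_c/M)D(t))=O(\varepsilon^{-2}D(t))$. The total is
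$$O\big(D(n)+\varepsilon^{-2}(n/r)^\alpha h(n)\big)=O\big(\varepsilon^{-2(1-\alpha/k)}h(n)n^\alpha\big).$$
Abort at a large constant multiple of this bound, and take the median of $O(\log(1/\delta))$ runs.

*Running time for $\alpha\ge1$.* The time taken to write down a query is at most proportional to its cost. In Lemma 11, seeds are generated in expected time $O(t)$. Sorting each class by its last position in a chain makes every $Z_j$ a prefix of an array. The rounded vectors of Lemma 10 can be enumerated in time polylogarithmic in $t$.

After listing, discard the edges that lie outside the crosses. The expected number remaining is $O((s+1)^{k-1}m2^{-s})$. Only vertices in these edges can be selected. The tests for such a vertex require polylogarithmically many scans of its listed edges. So the additional expected time in Lemma 11 is $O((1+m2^{-s})t)$.

The remaining steps spend time linear in the size of each instance they create. Since $D(t)\ge t$, all the cost bounds above also bound the time. ∎

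### 4.2 Lower bounds on oracle algorithms for edge estimation

We prove the two terms in Theorem 2(2) separately.

#### 4.2.1 The dependence on $n$

**Proposition 13.** *Any algorithm that uses the colourful oracle and returns a $(1/2)$-approximation with probability at least $2/3$ has worst-case expected cost $\Omega(h(n)n^\alpha)$.*

*Proof.* Let $t=2^L$ be the largest power of two with $t\le n/k$, and fix disjoint sets $V_1,\dots,V_k$ of size $t$. We consider only inputs contained in $\mathcal U=V_1\times\dots\times V_k$. On these inputs, a colourful query can be answered by at most $k!$ box queries, none of them larger than the original. So we may assume that every query is a non-empty box $Q$ with $Q_i\subseteq V_i$.

Write $|Q_i|=t2^{-y_i}$ and $\mu=\min_iy_i\ge0$. Then $\operatorname{cost}(Q)\ge t^\alpha2^{-\alpha\mu}$.

A *shape* is a vector $x\in\{0,\dots,L\}^k$. Below we specify a family $\mathcal X$ of shapes, all with the same sum. Choose $x\in\mathcal X$ uniformly, and let $B=B_1\times\dots\times B_k$, where the $B_i\subseteq V_i$ are independent uniformly random subsets of size $2^{x_i}$. Permuting each $Q_i$ separately gives condition 1 of Lemma 5.

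For each shape $x$, put
$$P=\sum_i(y_i-x_i)^+,\qquad N=\sum_i(x_i-y_i)^+ .$$
Given $x$, the set $B$ meets $Q$ with probability at most $\prod_i\min\{1,2^{x_i-y_i}\}=2^{-P}$. Also $p|Q|=2^{N-P}/100$. Since $P+(N-P)^+=\max\{P,N\}$, we obtain
$$\psi(Q)\le\frac{100}{|\mathcal X|}\sum_{x\in\mathcal X}2^{-\max\{P,N\}}.$$
By Lemma 5, it suffices to choose $\mathcal X$ with $|\mathcal X|=\Omega(h(n))$ such that, for every $Q$,
$$\sum_{x\in\mathcal X}2^{-\max\{P,N\}}=O(2^{-\alpha\mu}).\tag{6}$$

*Case 1: $\alpha>k-2$.* Let $\mathcal X=\{0\}$. Then $P\ge k\mu\ge\alpha\mu$, so (6) holds.

*Case 2: $\alpha=0$ or $0<\alpha<k-2$.* If $\alpha=0$, put $c=\theta=0$. Otherwise put $c=\lfloor\alpha\rfloor+1$ and $\theta=\alpha/c<1$. Let $\mathcal X$ consist of all shapes with sum $L$ whose first $c$ entries vanish. Then $|\mathcal X|=\Theta(L^{k-c-1})=\Theta(h(n))$. Since $P\ge c\mu$,
$$\max\{P,N\}\ge\theta P+(1-\theta)\frac{P+N}2\ge\alpha\mu+\frac{1-\theta}2\|x-y\|_1 .$$
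Now (6) follows, because $\sum_{x\in\mathbb Z^k}2^{-(1-\theta)\|x-y\|_1/2}=O(1)$ uniformly in $y$.

*Case 3: $\alpha=k-2>0$.* Let $\mathcal X$ consist of the shapes $(0,\dots,0,w,L-w)$, where $w\le L$ is a power of two. Then $|\mathcal X|=\Theta(\log\log n)$. With $z=y_{k-1}\ge\mu$, we have
$$P\ge\alpha\mu+(z-w)^+,\qquad N\ge(w-z)^+ .$$
We split the sum in (6) into three ranges.

* For $w\le z$, the bound on $P$ shows that the terms sum to at most $2\cdot2^{-\alpha\mu}$.
* For $z<w\le(1+\alpha)z$, there are at most $1+\log(1+\alpha)$ terms, each at most $2^{-\alpha\mu}$.
* For $w>(1+\alpha)z$, we have $N\ge\alpha\mu+(w-(1+\alpha)z)$, so the terms sum to at most $2\cdot2^{-\alpha\mu}$.

This proves (6) in the last case. ∎

#### 4.2.2 The dependence on $\varepsilon$

**Proposition 14.** *Any algorithm that uses the colourful oracle and returns an $\varepsilon$-approximation with probability at least $2/3$ has worst-case expected cost $\Omega(\min\{\varepsilon^{-2(1-\alpha/k)}n^\alpha,n^k\})$.*

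*Proof.* Let $N=\binom nk$. For $\varepsilon>1/20$, the claim follows from Proposition 13. For $\varepsilon^2<400/N$, it follows from the case $\varepsilon^2=400/N$. So assume $400/N\le\varepsilon^2\le1/400$, and put
$$p=\frac{100}{\varepsilon^2N}\le\frac14,\qquad p'=(1+6\varepsilon)p\le\frac12 .$$

Consider the random hypergraphs with edge probabilities $p$ and $p'$. By Chebyshev's inequality, each edge count is within a factor $1\pm\varepsilon/2$ of its mean with probability at least $24/25$. So the output is at most $(1+2\varepsilon)pN$ with probability at least $2/3-1/25$ under $p$, and with probability at most $1/3+1/25$ under $p'$. The two output distributions thus have total variation distance greater than $1/4$.

Simulate each query by probing its previously unprobed potential edges one at a time, stopping as soon as the answer is known. Under $p$, a query on $x$ vertices needs at most
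$$\min\{x^k,1/p\}\le x^\alpha p^{-(1-\alpha/k)}$$
probes in expectation, whatever the earlier history. The Kullback–Leibler divergence contributed by one probe is at most $(p'-p)^2/(p'(1-p'))\le72\varepsilon^2p$.

Let $C$ be the algorithm's expected cost under $p$. By the chain rule, the divergence between the two transcripts is at most $72\varepsilon^2p^{\alpha/k}C$. By Pinsker's inequality, it is at least $2(1/4)^2$. Therefore
$$C=\Omega(\varepsilon^{-2}p^{-\alpha/k})=\Omega(\varepsilon^{-2(1-\alpha/k)}n^\alpha).\qquad∎$$

Propositions 13 and 14 together prove Theorem 2(2).
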